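\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cts}{C(2^{\mathbb{N}})}
\newcommand{\sss}{\mathcal{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Factorization and Strong Boundedness for Operator Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator is $E$-singular if it is bounded below on no subspace isomorphic to $E$. For a separable, infinite dimensional Banach space $E$, we prove that every $E$-singular operator factors through a space not containing $E$ if and only if $E$ embeds into $\ell_1$. One operator accounts for all of the failures. It is completely continuous, has cotype $2$, and is bounded below only on subspaces which embed into $\ell_1$, yet every space through which it factors contains $C[0,1]$. In the positive direction, we show that the Dunford-Pettis ideal has the space factorization property, which answers a question recorded by Diestel, Jarchow and Pietsch. In the last part of the paper we prove that the $C[0,1]$-singular operators form a strongly bounded class. It follows that Bourgain genericity and Bossard genericity coincide for operators, as Beanland and Causey expected.
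\end{abstract}

\maketitle

\section{Introduction}

A basic question about an operator ideal is whether membership in it is always explained by a space through which the operator factors. The model result is the theorem of W.J. Davis, T. Figiel, W.B. Johnson and A. Pe\l czy\'nski \cite{DFJP} that weakly compact operators factor through reflexive spaces. Their method also shows that an operator which fixes no copy of $\ell_1$ factors through a space which contains no copy of $\ell_1$ (see S. Heinrich \cite{He}). N. Ghoussoub and W.B. Johnson \cite{GJ} proved that the corresponding statement for $c_0$ is false. They found a completely continuous operator such that, whenever it is written as a product of two operators, one of the factors fixes $c_0$. For related questions on $C[0,1]$ in Banach lattices, see \cite{GJ2}. K. Beanland and R.M. Causey \cite{BC} list the case of $\ell_p$, $1<p<\infty$, as open, along with the factorization problems for the weak Banach-Saks and Dunford-Pettis ideals. The last of these was already recorded by J. Diestel, H. Jarchow and A. Pietsch \cite{DJP}.

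The main result of this paper settles the problem for all separable spaces at once. We construct
\begin{center}
\emph{a completely continuous operator of cotype $2$ which fixes only subspaces of $\ell_1$,\\
such that every Banach space through which it factors contains $C[0,1]$.}
\end{center}
Thus the theorem for $\ell_1$ has no analogue for any separable space which does not embed into $\ell_1$. The same operator shows that the weak Banach-Saks ideal fails the factorization property, and that an operator of cotype $2$ need not factor through a space of finite cotype. For $1<p<\infty$, the construction gives a finitely strictly singular operator which factors only through spaces containing $\ell_p$. The Dunford-Pettis ideal behaves differently: we show that it does have the factorization property.

Our second subject is genericity. P. Dodos \cite{Do}, building on his work with S.A. Argyros \cite{AD}, proved that every analytic family of separable spaces not containing $C[0,1]$ embeds into a single separable space not containing $C[0,1]$. Beanland and Causey began the parallel theory for operators. They proved that the weakly compact and the Asplund operators are strongly bounded by factoring through spaces and applying the known results for spaces. Our example shows that the theorem of Dodos cannot be transferred to operators in this way. We prove its operator version directly, and use it to confirm the conjectures on genericity made in \cite{BC}.

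Section 2 contains the definitions, a summary of the results for each class, and a lemma on trees which is used in both of our tree constructions. Section 3 treats the Dunford-Pettis ideal. The main example is constructed in section 4, and section 5 is devoted to strong boundedness and genericity.

\section{Basic Definitions, Operator Ideals and Tree Operators}

Banach spaces are real, subspaces are closed, and $[x_n]$ denotes the closed span of $(x_n)$. We work with $\cts$, which is isomorphic to $C[0,1]$. For standard facts about Banach spaces and operator ideals we refer to \cite{LT,Pi}. An operator \emph{fixes} $E$ if it is bounded below on a subspace isomorphic to $E$. A class $\mathfrak J$ of operators has the \emph{space factorization property} if each of its members factors through a space $Z$ with $I_Z\in\mathfrak J$. We say $A$ \emph{factors through} an operator $U$ if $A=CUB$ for some operators $B,C$. It \emph{factors through a restriction of} $U$ if it factors through $U|_{Z_1}:Z_1\to W_1$ for some subspaces $Z_1$ and $W_1\supset U(Z_1)$.

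Let $(\ee_i)$ be independent random signs. An operator $A$ has \emph{cotype} $2$, respectively is \emph{$(r,1)$-summing}, if there is a constant $K$ such that for all finite sequences $(x_i)$,
$$\Bigl(\sum_i\|Ax_i\|^2\Bigr)^{1/2}\le K\,\EE\Bigl\|\sum_i\ee_ix_i\Bigr\|,\quad\text{respectively}\quad\Bigl(\sum_i\|Ax_i\|^r\Bigr)^{1/r}\le K\max_{\pm}\Bigl\|\sum_i\pm x_i\Bigr\|.$$
The identity of $\ell_1$ has cotype $2$ with $K=\sqrt2$. We also recall that an $\ell_1$-sum of finite dimensional spaces has the Schur property.

We use the notation of \cite{BC} for the classes below. As there, (F) marks statements on factorization and (G) statements on genericity, which is defined in section 5. The order of a tree $T$ is denoted by $o(T)$, and $\sss_\xi$ is the Schreier family of order $\xi$.

\subsection{$E$-singular operators and subclasses}
The class of operators which do not fix $E$ is denoted by $\mathfrak SE$. An operator is \emph{strictly singular} if it fixes no infinite dimensional space. It is \emph{finitely strictly singular}, or belongs to $\mathfrak{FS}$, if there is no $c>0$ such that it is bounded below by $c$ on subspaces of arbitrarily large finite dimension.

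Suppose $E$ has a normalized basis $(e_i)$. For $A:X\to Y$ and $K\in\nn$, let $T_E(A,K)$ be the tree of finite sequences $(x_i)$ in $X$ such that
$$\Bigl\|\sum a_ix_i\Bigr\|\le\Bigl\|\sum a_ie_i\Bigr\|\le K\Bigl\|\sum a_iAx_i\Bigr\|\quad\text{for all scalars }(a_i).$$
Following \cite{BCFW}, $A\in\mathfrak SE^\xi$ means that $o(T_E(A,K))\le\omega^\xi$ for every $K$. The class $\mathfrak S^\xi$ is defined in the same way from the trees of normalized, $K$-basic sequences which are $K$-dominated by their images. We have $\mathfrak S^1=\mathfrak{FS}$, and normalizing the members of $T_{\ell_1}(A,K)$ shows that $\mathfrak S^\xi\subset\mathfrak S\ell_1^\xi$.

If $(e_i)$ is also $1$-spreading and $0<\xi<\omega_1$, then $A\in\sss_\xi$-$\mathfrak SE$ means that there are no normalized basic sequence $(x_n)$ and constant $K$ such that
\begin{equation}\label{spread}
K^{-1}\Bigl\|\sum a_ix_{n_i}\Bigr\|\le\Bigl\|\sum a_ie_i\Bigr\|\le K\Bigl\|\sum a_iAx_{n_i}\Bigr\|\quad\text{for all }(n_i)\in\sss_\xi\text{ and all }(a_i).
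\end{equation}

\begin{itemize}
\item[(F)] Corollaries \ref{classify} and \ref{others} determine when $\mathfrak SE$ (for separable $E$) and $\sss_\xi$-$\mathfrak SE$ have the space factorization property.
\item[(G)] Corollary \ref{notgeneric} shows that $\mathfrak{FS}$, $\mathfrak S^\xi$ and $\mathfrak SE^\xi$ are not generic for $\xi<\omega_1$.
\end{itemize}

An infinite dimensional space is \emph{minimal} if it embeds into each of its infinite dimensional subspaces. The following is well known.

\begin{fact}\label{ideal}
If $E$ is minimal or $E=\cts$, then $\mathfrak SE$ is an operator ideal.
\end{fact}

\begin{proof}
Only closure under sums needs proof. Suppose $J$ is an operator on $E$ and $(A_1+A_2)J$ is bounded below. Then some $A_iJ$ is not strictly singular, and so it fixes $E$ if $E$ is minimal. If $E=\cts$, then some $(A_iJ)^*$ has non-separable range. By a theorem of Rosenthal \cite{Ro}, an operator on $\cts$ whose adjoint has non-separable range fixes $\cts$.
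\end{proof}

\subsection{Completely continuous, Dunford-Pettis and weak Banach-Saks operators}
The ideal $\mathfrak V$ of \emph{completely continuous} operators consists of those which map weakly null sequences to norm null sequences. An operator $A:X\to Y$ belongs to $\mathfrak{DP}$ if $y_n^*(Ax_n)\to0$ whenever $(x_n)\subset X$ and $(y_n^*)\subset Y^*$ are weakly null. Thus $I_Z\in\mathfrak{DP}$ exactly when $Z$ has the Dunford-Pettis property. For $0<\xi<\omega_1$, $A\in\mathfrak{wBS}^\xi$ if there are no weakly null $(x_n)$ and $c>0$ such that $\|\sum_{n\in F}a_nAx_n\|\ge c\sum_{n\in F}|a_n|$ for all $F\in\sss_\xi$ and all scalars. The case $\xi=1$ gives the weak Banach-Saks operators.

\begin{itemize}
\item[(F)] The ideal $\mathfrak{DP}$ has the space factorization property (Theorem \ref{DP}), and the ideals $\mathfrak{wBS}^\xi$ do not (Corollary \ref{others}).
\item[(G)] These ideals are generic \cite{BC}. Theorem \ref{bounded} shows that $\mathfrak V$ is strongly bounded.
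\end{itemize}

\subsection{Tree operators}
Let $T$ be a non-empty tree on a countable set with no maximal nodes, and let $T^+=T\setminus\{\varnothing\}$. We write $|t|$ for the length of $t$, $t|_i$ for its initial segment of length $i$, and $t^-=t|_{|t|-1}$. An infinite branch $\sigma$ of $T$ is identified with the set $\{\sigma|_i:i\ge1\}$ and is called simply a \emph{branch}. A \emph{ray} is a set of the form $\{\sigma|_i:i\ge m\}$ with $m\ge1$, and its \emph{root} is $\sigma|_m$. Rays are \emph{incomparable} if their roots are. A chain in $T$ meets at most one member of a family of pairwise incomparable rays.

Let $E$ have a normalized, bimonotone basis $(e_i)$. For a ray $\rho$ and $y\in c_{00}(T^+)$, put
$$P_\rho y=\sum_{t\in\rho}y(t)e_{|t|}\in E.$$
Let $Y(T,E)$ be the completion of $c_{00}(T^+)$ under the norm $\|y\|=\sup_\sigma\|P_\sigma y\|$, the supremum being over all branches. This is a $c_0$ Baire sum in the sense of \cite{AD}. Its unit vectors are denoted by $y_t$. Each $P_\rho$ is a contraction. If $\rho\ne\rho'$ are rays with the same root, then $\rho\setminus\rho'$ is a ray and
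\begin{equation}\label{split}
\|P_\rho y\|\le\|P_{\rho'}y\|+\|P_{\rho\setminus\rho'}y\|.
\end{equation}

\begin{definition}
An operator $A:X\to Y(T,E)$ is a \emph{tree operator} if there is a constant $K$ such that $\sum_j\|P_{\rho_j}Ax\|\le K\|x\|$ for all $x\in X$ and all families $(\rho_j)$ of pairwise incomparable rays.
\end{definition}

Reductions to finitely many branches, such as the next lemma, go back to Amemiya and Ito \cite{AI} and play a central role in \cite{AD}.

\begin{lemma}\label{branches}
Let $A:X\to Y(T,E)$ be a tree operator.
\begin{enumerate}[(i)]
\item If $(x_n)$ is weakly null and $\|P_\sigma Ax_n\|\to0$ for every branch $\sigma$, then $\|Ax_n\|\to0$.
\item If $A$ is bounded below on a subspace $F$, then there are branches $\sigma_1,\ldots,\sigma_k$ such that $x\mapsto(P_{\sigma_i}Ax)_{i=1}^k\in E^k$ is bounded below on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
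Suppose that $(x_\gamma)$ is a net in $B_X$ such that $\|Ax_\gamma\|>c>0$ for all $\gamma$ and $\|P_\sigma Ax_\gamma\|\to0$ for every branch $\sigma$. Fix $0<\delta<c/3$. We first find terms $z_1,z_2,\ldots$ of the net, forming a subsequence if the net is a sequence, and pairwise incomparable rays $\rho_j$ such that
\begin{equation}\label{zj}
\|P_{\rho_j}Az_j\|>c-\delta\quad\text{and}\quad\max_\pm\Bigl\|A\sum_{j=1}^n\pm z_j\Bigr\|\le3n\delta+K\quad\text{for all }j,n.
\end{equation}

For $t\in T^+$, let $m_t(x)$ be the supremum of $\|P_\rho Ax\|$ over the rays with root $t$. These seminorms decrease as $t$ is extended, and $\sum_{t\in M}m_t(x)\le K\|x\|$ for every antichain $M$. Fix an ultrafilter $\mathcal U$ containing the tails of the net, and let
$$H=\{t\in T^+:\lim_{\mathcal U}m_t(x_\gamma)>\delta\}.$$
Antichains in $H$ have at most $K/\delta$ elements. Take one of largest size. Every member of $H$ is comparable with one of its elements. The members of $H$ comparable with a given element form a chain, since two incomparable ones could replace that element. Hence $H\subset\sigma_1\cup\cdots\cup\sigma_k$ for some branches $\sigma_1,\ldots,\sigma_k$. Let $M$ be the antichain of minimal nodes of $T^+\setminus\bigcup_i\sigma_i$. Cutting a branch at its first node outside $\bigcup_i\sigma_i$, we obtain
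\begin{equation}\label{cut}
\|Ax\|\le\max_i\|P_{\sigma_i}Ax\|+\sup_{t\in M}m_t(x).
\end{equation}

Choose $z_j$ recursively so that $\max_i\|P_{\sigma_i}Az_j\|<\delta$, and so that $m_t(z_j)<2\delta$ for each of the finitely many $t\in M$ for which $m_t(z_l)\ge2\delta$ for some $l<j$. This is possible because $M\cap H=\varnothing$, so each requirement holds on a member of $\mathcal U$. For each $t\in M$ there is then at most one $j$ with $m_t(z_j)\ge2\delta$. Therefore \eqref{cut} gives the second inequality in \eqref{zj}. It also gives a ray $\rho_j$ with root in $M$ such that $\|P_{\rho_j}Az_j\|>c-\delta>2\delta$. These roots are distinct, so the rays are incomparable.

$(i)$ If the conclusion fails, apply the above to a subsequence of a multiple of $(x_n)$. Let $f_j\in S_{E^*}$ norm $P_{\rho_j}Az_j$. Then $x\mapsto(f_j(P_{\rho_j}Ax))_j$ is an operator into $\ell_1$ which maps the weakly null sequence $(z_j)$ to a sequence bounded away from zero. This contradicts the Schur property.

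$(ii)$ Let $\|Ax\|>c>0$ on $S_F$. If the conclusion fails, then for every finite set of branches and every $\eta>0$ there is $x\in S_F$ with $\|P_\sigma Ax\|<\eta$ for all $\sigma$ in the set. These vectors form a net as above. By convexity,
$$K\,\EE\Bigl\|\sum_{l=1}^n\ee_lz_l\Bigr\|\ge\sum_{j=1}^n\EE\Bigl\|P_{\rho_j}A\sum_{l=1}^n\ee_lz_l\Bigr\|\ge\sum_{j=1}^n\|P_{\rho_j}Az_j\|\ge n(c-\delta).$$
Together with \eqref{zj} this yields $cn(c-\delta)/K\le3n\delta+K$ for all $n$, which is false if $\delta$ is small enough.
\end{proof}

\section{Factorization: Positive Results}

The proof of the next theorem uses an observation of Johnson \cite{Jo}: the natural map onto a space from the $\ell_1$-sum of its finite dimensional subspaces has an adjoint with a left inverse. Pull-backs were used in connection with the Dunford-Pettis property by Castillo and Gonz\'alez \cite{CG}.

\begin{theorem}\label{DP}
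Every operator $A:X\to Y$ in $\mathfrak{DP}$ factors through a space $Z$ with the Dunford-Pettis property. If $X$ and $Y$ are separable, $Z$ may be taken to be separable.
\end{theorem}

\begin{proof}
Let $i:X\to C(B_{X^*})$ be the canonical embedding, where $B_{X^*}$ has the weak$^*$ topology. Let $W=Y\oplus C(B_{X^*})$ and define $j:X\to W$ by $jx=(Ax,ix)$. Then $j$ is an isomorphic embedding. Since $C(B_{X^*})$ has the Dunford-Pettis property, $j\in\mathfrak{DP}$.

Let $\pi:W\to N=W/j(X)$ be the quotient map. Choose a family $(N_\alpha)$ of finite dimensional subspaces of $N$ which is directed by inclusion and has dense union. Take it countable if $X$ and $Y$ are separable. Let $S=(\oplus_\alpha N_\alpha)_{\ell_1}$, let $\iota_\alpha:N_\alpha\to S$ be the canonical inclusions, and let $Q:S\to N$ be the sum map. Put
$$Z=\{(w,s)\in W\oplus_1S:\pi w=Qs\},\qquad B:X\to Z,\quad Bx=(jx,0).$$
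Then $A$ is the composition of $B$ with the map which sends $(w,s)$ to the $Y$-component of $w$.

Fix an ultrafilter $\mathcal U$ containing all the sets $\{\alpha:N_\alpha\supset N_\beta\}$. For $f\in Z^*$ and $w$ in the dense linear subspace $\pi^{-1}(\bigcup_\alpha N_\alpha)$ of $W$, let
$$(Lf)(w)=\lim_{\mathcal U}f(w,\iota_\alpha\pi w).$$
This is linear in $f$ and in $w$, and is bounded by $2\|f\|\|w\|$. It therefore defines an operator $L:Z^*\to W^*$, and $(Lf)(jx)=f(Bx)$ for $x\in X$.

Now let $z_n=(w_n,s_n)$ be weakly null in $Z$ and let $(f_n)$ be weakly null in $Z^*$. Since $S$ has the Schur property, $\|s_n\|\to0$, and so $\|\pi w_n\|\to0$. Choose $x_n\in X$ with $\|w_n-jx_n\|\to0$. Then $(x_n)$ is weakly null and $\|z_n-Bx_n\|\to0$. The sequence $(Lf_n)$ is weakly null in $W^*$ and $j\in\mathfrak{DP}$, so $f_n(Bx_n)=(Lf_n)(jx_n)\to0$. Hence $f_n(z_n)\to0$.
\end{proof}

\section{Factorization: Negative Results}

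The following is the main theorem of the paper.

\begin{theorem}\label{main}
Let $E$ be an infinite dimensional Banach space with a basis. There is a norm one operator $A=A_E:X\to Y$ between separable Banach spaces with the following properties.
\begin{enumerate}[(i)]
\item If $Z$ is any Banach space and $B:X\to Z$, $C:Z\to Y$ satisfy $\|A-CB\|<1/3$, then either $B$ fixes $E$ or $I_E$ factors through $C$. In particular, every space through which $A$ factors contains a copy of $E$.
\item $A$ is completely continuous.
\item Every subspace on which $A$ is bounded below embeds into $\ell_1$, and also into $E^k$ for some $k$.
\item $A$ has cotype $2$.
\item If $1<r<\infty$ and every operator from $\ell_1$ to $E$ is $(r,1)$-summing, then so is $A$.
\end{enumerate}
\end{theorem}

We derive its consequences before giving the proof.

\begin{corollary}\label{classify}
For a separable, infinite dimensional Banach space $E$, the following are equivalent.
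\begin{enumerate}[(i)]
\item $\mathfrak SE$ has the space factorization property.
\item Every member of $\mathfrak SE$ is a product of two members of $\mathfrak SE$.
\item $E$ embeds into $\ell_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly $(i)$ implies $(ii)$. Suppose $E$ does not embed into $\ell_1$. Then $A_{\cts}\in\mathfrak SE$ by Theorem \ref{main}$(iii)$. If $A_{\cts}=CB$, then $B$ or $C$ fixes $\cts$, and therefore fixes $E$. Thus $(ii)$ implies $(iii)$. If $E$ embeds into $\ell_1$, then $\ell_1$ also embeds into $E$, so $\mathfrak SE=\mathfrak S\ell_1$. This ideal has the space factorization property \cite{DFJP,He}.
\end{proof}

\begin{corollary}\label{others}
Let $0<\xi<\omega_1$.
\begin{enumerate}[(i)]
\item There is an operator of cotype $2$ which factors through no space of finite cotype.
\item If $E$ has a basis and does not contain $\ell_1$, there is a strictly singular operator which factors only through spaces containing $E$.
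\item For $1<p<\infty$, there is a finitely strictly singular operator which factors only through spaces containing $\ell_p$.
\item $\mathfrak{wBS}^\xi$ does not have the space factorization property.
\item If $E$ has a normalized, $1$-spreading basis which is not equivalent to the $\ell_1$ basis, then $\sss_\xi$-$\mathfrak SE$ does not have the space factorization property.
\end{enumerate}
\end{corollary}

It was conjectured in \cite{BC} that, for some ordinal $\zeta$, some member of $\mathfrak S\ell_p^\zeta$ factors through no space omitting $\ell_p$. Item $(iii)$ proves this with $\zeta=1$. The case excluded from $(v)$ has a positive answer by \cite{BC2}.

\begin{proof}
For $(i)$ and $(iv)$, take $A_{\cts}$. It belongs to $\mathfrak V\subset\mathfrak{wBS}^\xi$. The space $\cts$ has no finite cotype, and it contains the Tsirelson space of order $\xi$, whose identity is not in $\mathfrak{wBS}^\xi$.

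$(ii)$ No $E^k$ contains $\ell_1$, so $A_E$ is strictly singular by Theorem \ref{main}$(iii)$.

$(iii)$ By a theorem of Kwapie\'n \cite{Kw}, every operator from $\ell_1$ to $\ell_p$ is $(r,1)$-summing when $1/r\le1-|1/p-1/2|$. Hence $A_{\ell_p}$ is $(r,1)$-summing for some $1<r<2$. Suppose it is bounded below by $c>0$ on subspaces of arbitrarily large dimension. For every $n$, Dvoretzky's theorem gives vectors $x_1,\ldots,x_n$ in one of them with $\|x_i\|\ge1$ and $\max_\pm\|\sum\pm x_i\|\le2\sqrt n$. Then $cn^{1/r}\le2K\sqrt n$ for a fixed $K$ and all $n$, which is impossible.

$(v)$ The identity of a space containing $E$ is not in $\sss_\xi$-$\mathfrak SE$, so it suffices to show that $A=A_E$ is in this class. Suppose \eqref{spread} holds. Recall that for each $k$, every $k$-element set with sufficiently large minimum lies in $\sss_\xi$. If $(x_n)$ has a subsequence equivalent to the $\ell_1$ basis, the first inequality in \eqref{spread} shows that $(e_i)$ is equivalent to the $\ell_1$ basis. So by Rosenthal's $\ell_1$ theorem, $(x_n)$ has a weakly Cauchy subsequence. Along it $(Ax_n)$ converges in norm, contrary to the second inequality in \eqref{spread}.
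\end{proof}

\subsection{The construction}
We begin with the idea. Take a quotient map $q:\ell_1\to E$. An operator on $\ell_1$ which nearly annihilates the kernel of $q$ induces an operator on $E$. We identify each vector of a spanning sequence for this kernel with a unit vector in a new copy of $E$, and we record all the ways of doing this in a tree. An operator which does not fix $E$ is small somewhere on the sphere of each copy of $E$. It therefore selects a branch along which it nearly annihilates the kernel. Along any single branch, however, $A$ still factors through $q$.

After renorming, we assume that the basis $(e_i)$ of $E$ is normalized and bimonotone. For a finite scalar sequence $a$, write $\bar a=\sum_ia_ie_i$. Let
$$\Lambda_n=\{a=(a_1,\ldots,a_n):a_i\in4^{-i}\mathbb Z\text{ for all }i,\ \|\bar a\|\le1\},\qquad\Lambda=\bigcup_{n\ge0}\Lambda_n.$$
Each $\Lambda_n$ is finite, $\Lambda$ is closed under taking initial segments, and $(0,\ldots,0,1)\in\Lambda_n$ for $n\ge1$. If $L$ is a linear map from the linear span of $(e_i)$ into a Banach space, then
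\begin{equation}\label{net}
\|L\|\le3\sup_{a\in\Lambda}\|L\bar a\|.
\end{equation}
Indeed, let $x$ be in the unit ball of $E_n=[e_i]_{i\le n}$. Rounding the coordinates of $x/2$ gives $a\in\Lambda_n$ with $\|x-2\bar a\|\le\sum_i4^{-i}\le1/3$. Hence $\|L|_{E_n}\|\le2\sup_a\|L\bar a\|+\frac13\|L|_{E_n}\|$.

Fix a countable dense subset $D$ of $S_E$. Let $T$ be the countable tree of all finite sequences $(w_1,\ldots,w_n)$, $n\ge0$, in which $w_i$ is a function from $\Lambda_i$ to $D$. For each $t\in T$ and $b\in\Lambda_{|t|+1}$, let $E_{t,b}$ be a copy of $E$, and let $x^{t,b}$ be the vector in it which corresponds to $x\in E$. Form the algebraic direct sum
$$V=c_{00}(T^+)\oplus\bigoplus_{t,b}E_{t,b},$$
and denote the unit vectors of the first summand by $u_t$. For $t=(w_1,\ldots,w_n)\in T^+$ and $a\in\Lambda_n$, define
$$v_{t,a}=w_n(a)^{t^-,a}\in E_{t^-,a},\qquad r_{t,a}=\sum_{i=1}^n\bigl(a_iu_{t|_i}+v_{t|_i,a|_i}\bigr).$$
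Let $\mathcal G$ consist of all the vectors $r_{t,a}$ and all the vectors $x^{t,b}$ with $x\in B_E$. This set spans $V$. Give $V$ the seminorm
$$\|v\|=\inf\Bigl\{\sum_j|c_j|:v=\sum_jc_jg_j,\ g_j\in\mathcal G\Bigr\},$$
and let $X$ be the completion of $V$ modulo the vectors of seminorm zero. Then $X$ is separable. A seminorm on $V$ which is at most $K$ on $\mathcal G$ is dominated by $K\|\cdot\|$, and all operators on $X$ below are defined by means of this remark.

Let $Y=Y(T,E)$, and define $A$ by
$$Au_t=y_t,\qquad A|_{E_{t,b}}=0.$$
Since $\|Ar_{t,a}\|=\|\sum_ia_iy_{t|_i}\|=\|\bar a\|\le1$, with equality for some $a$, we obtain an operator $A:X\to Y$ of norm one.

\begin{proof}[Proof of Theorem \ref{main}$(i)$]
Suppose $B$ does not fix $E$, and let $\eta>0$. For all $t$ and $b$, the operator $x\mapsto Bx^{t,b}$ on $E$ is not bounded below, so it takes arbitrarily small values on $D$. We may therefore choose a branch $\sigma=(w_1,w_2,\ldots)$ recursively so that
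$$\|Bv_{\sigma|_i,b}\|\le2^{-i}\eta\qquad\text{for all }i\ge1\text{ and }b\in\Lambda_i.$$
Define a linear map $J$ on the linear span of $(e_i)$ by $Je_i=Bu_{\sigma|_i}$. For $n\ge1$ and $a\in\Lambda_n$,
$$\|J\bar a-Br_{\sigma|_n,a}\|\le\eta.$$
Thus $\|J\bar a\|\le\|B\|+\eta$, and by \eqref{net}, $J$ extends to an operator $J:E\to Z$. Since $P_\sigma Ar_{\sigma|_n,a}=\bar a$, we also have $\|P_\sigma CJ\bar a-\bar a\|\le\|C\|\eta+\|A-CB\|$. Another application of \eqref{net} gives
$$\|P_\sigma CJ-I_E\|\le3\bigl(\|C\|\eta+\|A-CB\|\bigr).$$
This is less than $1$ for small $\eta$. Then $P_\sigma CJ$ is invertible, so $I_E$ factors through $C$.
\end{proof}

\subsection{Factoring along rays}
Let $(\delta_a)_{a\in\Lambda}$ be the unit vector basis of $\ell_1(\Lambda)$, and let $q:\ell_1(\Lambda)\to E$ be the contraction given by $q\delta_a=\bar a$.

\begin{lemma}\label{rays}
For each ray $\rho$ of $T$ there is an operator $\Pi_\rho:X\to\ell_1(\Lambda)$ with $q\Pi_\rho=P_\rho A$. These operators can be chosen so that, for every family $(\rho_j)$ of pairwise incomparable rays,
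$$\sum_j\|\Pi_{\rho_j}x\|\le6\|x\|\qquad(x\in X).$$
\end{lemma}

\begin{proof}
For $i\ge1$, let $h_i=\delta_{(0,\ldots,0,1)}$, where the sequence has length $i$. For $b\in\Lambda_i$, let
$$k_b=\delta_b-\delta_{b^-}-b_ih_i.$$
Then $qh_i=e_i$, $qk_b=0$ and $\|k_b\|\le3$.

Let $\rho=\{\sigma|_i:i\ge m\}$, where $\sigma=(w_1,w_2,\ldots)$. For $b\in\Lambda_i$, choose $\phi_b\in S_{E^*}$ with $\phi_b(w_i(b))=1$. Define $\Pi_\rho$ on $V$ by
$$\Pi_\rho u_t=h_{|t|},\qquad\Pi_\rho x^{t,b}=\phi_b(x)k_b\qquad\text{if }t\in\rho,$$
and $\Pi_\rho u_t=\Pi_\rho x^{t,b}=0$ if $t\notin\rho$. Clearly $q\Pi_\rho=P_\rho A$ on $V$, and $\|\Pi_\rho x^{t,b}\|\le3\|x\|$.

Consider $r_{t,a}$ with $|t|=n$. If no initial segment of $t$ lies in $\rho$, then $\Pi_\rho r_{t,a}=0$. Otherwise let $l\le n$ be largest with $t|_l\in\rho$. Recalling that $v_{t|_i,a|_i}$ belongs to $E_{t|_{i-1},a|_i}$, we find that $\Pi_\rho$ maps the $i$th term $a_iu_{t|_i}+v_{t|_i,a|_i}$ of $r_{t,a}$ to
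$$\begin{cases}
a_mh_m&\text{if }i=m,\\
a_ih_i+k_{a|_i}=\delta_{a|_i}-\delta_{a|_{i-1}}&\text{if }m<i\le l,\\
\theta k_{a|_{l+1}}\text{ for some }|\theta|\le1&\text{if }i=l+1\le n,\\
0&\text{otherwise.}
\end{cases}$$
The terms with $m<i\le l$ sum to $\delta_{a|_l}-\delta_{a|_m}$. Hence $\|\Pi_\rho r_{t,a}\|\le1+2+3=6$.

Finally, $\Pi_\rho$ annihilates $r_{t,a}$ and $x^{t,b}$ unless $\rho$ contains an initial segment of $t$. So if the rays $\rho_j$ are pairwise incomparable, each member of $\mathcal G$ is annihilated by all but at most one $\Pi_{\rho_j}$. The seminorm $\sum_j\|\Pi_{\rho_j}\cdot\|$ is therefore at most $6$ on $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$ and $(iii)$]
By Lemma \ref{rays}, $A$ is a tree operator and each $P_\sigma A$ factors through $\ell_1$. In particular each $P_\sigma A$ is completely continuous, and Lemma \ref{branches}$(i)$ gives $(ii)$. If $A$ is bounded below on $F$, Lemma \ref{branches}$(ii)$ gives branches such that $x\mapsto(q\Pi_{\sigma_i}x)_{i=1}^k$ embeds $F$ into $E^k$. Then $x\mapsto(\Pi_{\sigma_i}x)_{i=1}^k$ embeds $F$ into $\ell_1(\Lambda)^k$, which is isomorphic to $\ell_1$.
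\end{proof}

\subsection{Cotype}
The next lemma is a weighted form of the heavy path decomposition of Sleator and Tarjan \cite{ST}.

\begin{lemma}\label{heavy}
Let $\sigma_1,\ldots,\sigma_n$ be branches, and let $\mu$ be a probability on $\{1,\ldots,n\}$ giving each point positive mass. Put $I_t=\{i:t\in\sigma_i\}$. There are finitely many finite antichains $M_0,M_1,\ldots$ in $T^+$, and for each of their elements $t$ a ray $\rho(t)$ with root $t$, such that $\mu(I_t)\le2^{-d}$ for $t\in M_d$ and
$$\|P_{\sigma_i}y\|\le\sum_d\ \sum_{t\in M_d:\,i\in I_t}\|P_{\rho(t)}y\|\qquad(1\le i\le n,\ y\in Y).$$
\end{lemma}

\begin{proof}
If $I_t\ne\varnothing$, let $\rho(t)$ be a ray which starts at $t$ and always passes to an immediate successor $s$ with $\mu(I_s)$ as large as possible. Let $M_0$ consist of the nodes $t$ of length one with $I_t\ne\varnothing$. Let $M_{d+1}$ consist of the nodes $s$ with $I_s\ne\varnothing$ such that $s^-\in\rho(t)$ and $s\notin\rho(t)$ for some $t\in M_d$. For such $s$ and $t$,
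$$\mu(I_s)\le\tfrac12\mu(I_{s^-})\le\tfrac12\mu(I_t).$$
By induction, $M_d$ is an antichain on which $\mu(I_t)\le2^{-d}$. It has at most $n$ elements, and it is empty for large $d$.

Fix $i$ and let $t_0=\sigma_i|_1\in M_0$. If the tail of $\sigma_i$ with root $t_d$ differs from $\rho(t_d)$, let $t_{d+1}$ be its first node outside $\rho(t_d)$. Then $t_{d+1}\in M_{d+1}$. This process stops, and repeated use of \eqref{split} gives $\|P_{\sigma_i}y\|\le\sum_d\|P_{\rho(t_d)}y\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(iv)$ and $(v)$]
Fix $x_1,\ldots,x_n\in X$ and $1<r<\infty$, and let $r'$ be the conjugate exponent. The number $(\sum_i\|Ax_i\|^r)^{1/r}$ is the supremum of $\sum_i\lambda_i\|P_{\sigma_i}Ax_i\|$ over all branches $\sigma_i$ and all $\lambda_i>0$ with $\sum_i\lambda_i^{r'}=1$. Fix such a choice and apply Lemma \ref{heavy} with $\mu(\{i\})=\lambda_i^{r'}$. By Lemma \ref{rays} and H\"older's inequality,
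\begin{equation}\label{holder}
\sum_i\lambda_i\|P_{\sigma_i}Ax_i\|\le\sum_d\sum_{t\in M_d}\sum_{i\in I_t}\lambda_i\|q\Pi_{\rho(t)}x_i\|\le\sum_d2^{-d/r'}N_d,
\end{equation}
where
$$N_d=\sum_{t\in M_d}\Bigl(\sum_{i\in I_t}\|q\Pi_{\rho(t)}x_i\|^r\Bigr)^{1/r}.$$

Let $r=2$. The rays $\rho(t)$, $t\in M_d$, are pairwise incomparable. The cotype $2$ inequality in $\ell_1$ and Lemma \ref{rays} therefore give
$$N_d\le\sqrt2\,\EE\sum_{t\in M_d}\Bigl\|\Pi_{\rho(t)}\sum_{i=1}^n\ee_ix_i\Bigr\|\le6\sqrt2\,\EE\Bigl\|\sum_{i=1}^n\ee_ix_i\Bigr\|.$$
By \eqref{holder}, $A$ has cotype $2$ with constant at most $6\sqrt2/(1-2^{-1/2})$.

Now suppose $q$ is $(r,1)$-summing with constant $K$, and fix $d$. For $t\in M_d$, choose signs so that $z_t=\sum_{i\in I_t}\pm x_i$ maximizes $\|\Pi_{\rho(t)}z_t\|$. The sets $I_t$, $t\in M_d$, are disjoint. Hence
$$N_d\le K\sum_{t\in M_d}\|\Pi_{\rho(t)}z_t\|\le K\,\EE\sum_{t\in M_d}\Bigl\|\Pi_{\rho(t)}\sum_{s\in M_d}\ee_sz_s\Bigr\|\le6K\max_\pm\Bigl\|\sum_{i=1}^n\pm x_i\Bigr\|.$$
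By \eqref{holder}, $A$ is $(r,1)$-summing.
\end{proof}

\section{The Standard Borel Space $\mathcal L$, Strong Boundedness and Genericity}

Let $\mathbf{SB}$ be the standard Borel space of subspaces of $\cts$. Fix Borel maps $d_n:\mathbf{SB}\to\cts$ such that $(d_n(X))_n$ is a dense sequence in $X$ for every $X$. As in \cite{BF,BC}, an operator $A:X\to Y$ with $X,Y\in\mathbf{SB}$ is coded by the triple $(X,Y,(Ad_n(X))_n)$. These codes form a standard Borel space $\mathcal L$. Note that $U\in\mathcal L$ fixes $\cts$ if and only if every member of $\mathcal L$ factors through a restriction of $U$. By \cite{Pe}, this is also equivalent to $I_{\cts}$ factoring through $U$.

The following notions are taken from \cite{BC}. A class of operators is identified with its intersection with $\mathcal L$.

\begin{definition}
Let $\mathcal C\subset\mathcal L$.
\begin{enumerate}
\item $\mathcal C$ is \emph{Bourgain generic}, or \emph{generic}, if $U\in\mathcal L$ must fix $\cts$ whenever every member of $\mathcal C$ factors through a restriction of $U$.
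\item $\mathcal C$ is \emph{Bossard generic} if every analytic subset of $\mathcal L$ which contains each member of $\mathcal C$, up to isomorphisms of the domain and range, contains an operator fixing $\cts$.
\item $\mathcal C$ is \emph{strongly bounded} if for every analytic $\mathcal A\subset\mathcal C$ there is $U\in\mathcal C$ such that every member of $\mathcal A$ factors through a restriction of $U$.
\end{enumerate}
\end{definition}

The first two items of the next theorem are the operator versions of the two strong boundedness theorems of Dodos \cite{Do}.

\begin{theorem}\label{bounded}
Each of the following ideals is strongly bounded:
\begin{enumerate}[(i)]
\item $\mathfrak S\cts$;
\item $\mathfrak SE$, where $E$ is minimal and does not contain $\ell_1$ (for example, $E=c_0$ or $E=\ell_p$ with $1<p<\infty$);
\item $\mathfrak V$.
\end{enumerate}
\end{theorem}

We again begin with the consequences.

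\begin{corollary}\label{same}
A subset of $\mathcal L$ is Bourgain generic if and only if it is Bossard generic.
\end{corollary}

\begin{proof}
Suppose $\mathcal C$ is not Bossard generic. Then some analytic $\mathcal A\subset\mathfrak S\cts$ contains its members up to isomorphism. The operator $U$ given by Theorem \ref{bounded}$(i)$ shows that $\mathcal C$ is not Bourgain generic. Conversely, suppose $U\in\mathfrak S\cts$ shows that $\mathcal C$ is not Bourgain generic. The set of operators which factor through a restriction of $U$ is analytic \cite[Section 5.2]{BC}, contains $\mathcal C$, and is contained in $\mathfrak S\cts$.
\end{proof}

\begin{corollary}\label{notgeneric}
Let $\xi<\omega_1$ and let $E$ have a normalized basis. None of the classes $\mathfrak{FS}$, $\mathfrak S^\xi$, $\mathfrak SE^\xi$ is generic.
\end{corollary}

\begin{proof}
Since $\mathfrak{FS}=\mathfrak S^1$ and $\mathfrak S^\xi\subset\mathfrak S\ell_1^\xi$, it suffices to treat $\mathfrak SE^\xi$. For $A:X\to Y$ in $\mathcal L$, let $S_K(A)$ be the tree of finite sequences $(n_i)$ in $\nn$ such that $(d_{n_i}(X))_i\in T_E(A,K)$. This tree is a Borel function of $A$, so
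$$\mathcal B=\{A\in\mathcal L:o(S_K(A))\le\omega^\xi\text{ for all }K\}$$
is Borel \cite[Section 34]{Ke}. It contains $\mathfrak SE^\xi$. If $A$ fixes $E$, a small perturbation of a copy of the basis shows that some $S_K(A)$ has an infinite branch. Hence $\mathcal B\subset\mathfrak SE\subset\mathfrak S\cts$, and Theorem \ref{bounded}$(i)$ applies to $\mathcal B$.
\end{proof}

In the rest of the section, $\mathfrak J$ is one of the ideals in Theorem \ref{bounded} and $\mathcal A\subset\mathfrak J\cap\mathcal L$ is non-empty and analytic. Note that $I_{\ell_1}\in\mathfrak J$. As in \cite{AD}, we code $\mathcal A$ by the branches of a tree. As in \cite{Do}, we exploit quotients with the Schur property. Dodos obtained these from the Bourgain-Pisier construction, whereas here they come directly from the tree.

\subsection{Coding the graphs}
Let $G$ be $\cts$, renormed so that it has a normalized, bimonotone basis $(e_i)$. Let $W=G\oplus_\infty G$, and let $\pi:W\to G$ be the second coordinate projection. For $n\ge0$, let $S_n$ be the natural projection of $W$ onto $W_n=[e_i]_{i\le n}\oplus[e_i]_{i\le n}$. The graph of $A:X\to Y$ in $\mathcal L$ is the subspace
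$$\Gamma_A=[(d_n(X),Ad_n(X))]\subset W.$$
If $A$ is regarded as an operator into $G$, it is the composition of the isomorphism $x\mapsto(x,Ax)$ with $\pi|_{\Gamma_A}$.

\begin{lemma}\label{code}
There are a tree $T$ on a countable set with no maximal nodes, and subspaces $F_t\subset W_{|t|}$, $t\in T$, which increase along the branches, such that the spaces $\Gamma_\sigma=\overline{\bigcup_nF_{\sigma|_n}}$ have the following properties.
\begin{enumerate}[(i)]
\item $\pi|_{\Gamma_\sigma}\in\mathfrak J$ for every branch $\sigma$.
\item For every $A\in\mathcal A$ there are a branch $\sigma$ and an operator $J:\Gamma_A\to\Gamma_\sigma$ such that $\pi J-\pi|_{\Gamma_A}$ factors through $\ell_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal D\subset\bigcup_nW_n$ be a countable dense subset of $W$ containing $0$. Say that $(h_n)\in\mathcal D^\nn$ \emph{approximates} $A$ if there is $(g_n)\in W^\nn$ such that $[g_n]=\Gamma_A$ and
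\begin{equation}\label{approx}
\sum_n|c_n|\,\|g_n-h_n\|\le\tfrac12\Bigl\|\sum_nc_ng_n\Bigr\|\qquad\text{for all }(c_n)\in c_{00}.
\end{equation}
In that case $g_n\mapsto h_n$ extends to an isomorphism $J$ of $\Gamma_A$ onto $[h_n]$. Moreover $\sum c_ng_n\mapsto(c_n\|g_n-h_n\|)_n$ extends to an operator from $\Gamma_A$ to $\ell_1$, through which $w\mapsto Jw-w$ factors. Thus $\pi J-\pi|_{\Gamma_A}$ factors through $\ell_1$. In particular, $\pi|_{[h_n]}\in\mathfrak J$ if $A\in\mathfrak J$.

Every $A$ is approximated by some sequence. To see this, take a biorthogonal system $(g_n,g_n^*)$ in $\Gamma_A$ with $[g_n]=\Gamma_A$, and choose $h_n\in\mathcal D$ with $\sum_n\|g_n^*\|\|g_n-h_n\|\le1/2$. If $\Gamma_A$ is finite dimensional, complete the sequences with $g_n=h_n=0$.

The conditions $[g_n]=\Gamma_A$ and \eqref{approx} are Borel in $(A,(g_n),(h_n))$, as both can be tested with rational linear combinations. Give $\mathcal D$ the discrete topology. The set of sequences which approximate a member of $\mathcal A$ is then analytic in $\mathcal D^\nn$. By \cite[Section 25]{Ke}, it is the set of first coordinates of the branches of a tree $T$ on $\mathcal D\times\nn$ with no maximal nodes. If $t\in T$ has first coordinates $(h_1,\ldots,h_n)$, let
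$$F_t=\operatorname{span}\{h_i:i\le n,\ h_i\in W_n\}.$$
If $\sigma$ has first coordinates $(h_n)$, then $\Gamma_\sigma=[h_n]$. Both assertions follow.
\end{proof}

\subsection{Amalgamation}
Let $\mathcal X$ be the quotient of $(\oplus_{t\in T^+}F_t)_{\ell_1}$ by the closed span of the differences between the copy of $w$ in $F_t$ and the copy of $w$ in $F_{t'}$, for $t\preceq t'$ and $w\in F_t$. Let $\iota_t:F_t\to\mathcal X$ be the canonical contractions. Any family of contractions on the spaces $F_t$ which is compatible with the inclusions $F_t\subset F_{t'}$ defines a contraction on $\mathcal X$. Define $U_0:\mathcal X\to Y(T,G)$ in this way by
$$U_0\iota_tw=\sum_{i\le|t|}c_iy_{t|_i},\qquad\text{where }w\in F_t\text{ and }\pi w=\sum_{i\le|t|}c_ie_i.$$
If the rays $\rho_j$ are pairwise incomparable, all but at most one of the operators $P_{\rho_j}U_0$ vanish on $\iota_t(F_t)$. Hence $U_0$ is a tree operator with $K=1$.

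\begin{lemma}\label{schur}
For each branch $\sigma$, the operator $\pi|_{\Gamma_\sigma}$ factors through $U_0$. Moreover, there are an operator $\Theta_\sigma:\mathcal X\to W$ and an operator $R_\sigma$ from $\mathcal X$ into a space with the Schur property such that
$$P_\sigma U_0=\pi\Theta_\sigma\qquad\text{and}\qquad\operatorname{dist}(\Theta_\sigma x,\Gamma_\sigma)\le\|R_\sigma x\|\quad(x\in\mathcal X).$$
\end{lemma}

\begin{proof}
The maps $\iota_{\sigma|_n}$ define a contraction $J_\sigma:\Gamma_\sigma\to\mathcal X$, and $P_\sigma U_0J_\sigma=\pi|_{\Gamma_\sigma}$.

Let $l(t)$ be the length of the longest common initial segment of $t$ and $\sigma$. For $w\in F_t$, put $\Theta_\sigma\iota_tw=S_{l(t)}w$. Let $R_\sigma\iota_tw$ be the class of $S_{l(t)}w$ in the summand of index $l(t)$ of the Schur space
$$\bigl(\oplus_{l\ge0}W_l/F_{\sigma|_l}\bigr)_{\ell_1}.$$
To check compatibility, let $t\preceq t'$ and $w\in F_t$. If $t\notin\sigma$, then $l(t)=l(t')$. If $t\in\sigma$, then $S_lw=w\in F_{\sigma|_l}$ for both $l=l(t)$ and $l=l(t')$. So both definitions of $\Theta_\sigma$ give $w$, and both definitions of $R_\sigma$ give $0$.

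The identity $P_\sigma U_0=\pi\Theta_\sigma$ holds on each $\iota_t(F_t)$, and hence on $\mathcal X$. The natural maps $W_l/F_{\sigma|_l}\to W/\Gamma_\sigma$ define a contraction $Q$ on the $\ell_1$-sum, and in the same way $QR_\sigma x=\Theta_\sigma x+\Gamma_\sigma$ for all $x$. This gives the inequality.
\end{proof}

The last lemma is a variant of an argument in \cite[Section 3]{Do}.

\begin{lemma}\label{small}
Suppose $F$ is isomorphic to $E$, where $E$ is either $\cts$ or a minimal space not containing $\ell_1$. Let $R$ be an operator from $F$ into a space with the Schur property, and let $\eta>0$. There is a sequence $(f_n)$ in $F$, with biorthogonal functionals $f_n^*\in[f_n]^*$, such that $[f_n]$ contains a copy of $E$ and $\sum_n\|f_n^*\|\|Rf_n\|<\eta$.
\end{lemma}

\begin{proof}
In the minimal case, $F$ contains a normalized, weakly null basic sequence by Rosenthal's $\ell_1$ theorem. Its image under $R$ is norm null, so a sufficiently sparse subsequence works.

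In the other case we may assume $F=\cts$. Every non-empty clopen set contains a sequence of disjoint, non-empty clopen sets, and their indicators are weakly null. We can therefore choose non-empty clopen sets $V_s$, $s\in2^{<\nn}$, such that $V_{s0}$ and $V_{s1}$ are disjoint, their union is a proper subset of $V_s$, and $\|R1_{V_s}\|<8^{-|s|-1}\eta$. For finitely supported $(c_s)$,
$$\Bigl\|\sum_sc_s1_{V_s}\Bigr\|=\max_s\Bigl|\sum_{s'\preceq s}c_{s'}\Bigr|.$$
So the biorthogonal functionals have norm at most $2$, which gives the required estimate. The formula also shows that $[1_{V_s}]$ is isometric to $C(\Omega)$, where $\Omega$ is the compact metric space of all finite and infinite binary sequences. By Milutin's theorem, $C(\Omega)$ is isomorphic to $\cts$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $U=U_0\oplus I_{\ell_1}$, an operator between separable spaces. By Lemmas \ref{code}$(ii)$ and \ref{schur}, each $A\in\mathcal A$, regarded as an operator into $G$, can be written as $CUB$. Restricting $U$ to the closure of the range of $B$, and $C$ to the closure of the range of $UB$, we see that $A$ factors through a restriction of $U$. It remains to prove that $U_0\in\mathfrak J$.

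Suppose $\mathfrak J=\mathfrak V$. Let $(x_n)$ be weakly null in $\mathcal X$, and fix a branch $\sigma$. By Lemma \ref{schur}, there are $g_n\in\Gamma_\sigma$ with $\|\Theta_\sigma x_n-g_n\|\to0$. The sequence $(g_n)$ is weakly null, so $\|\pi g_n\|\to0$ by Lemma \ref{code}$(i)$. Hence $\|P_\sigma U_0x_n\|\to0$. Lemma \ref{branches}$(i)$ now gives $\|U_0x_n\|\to0$.

Suppose $\mathfrak J=\mathfrak SE$, with $E$ as in Lemma \ref{small}, and assume that $U_0$ is bounded below on a subspace $F$ isomorphic to $E$. By Lemma \ref{branches}$(ii)$, there are branches $\sigma_1,\ldots,\sigma_k$ and $c>0$ such that
$$\max_i\|\pi\Theta_{\sigma_i}f\|\ge c\|f\|\qquad(f\in F).$$
Apply Lemma \ref{small} with $\eta=c/2$ to $R=(R_{\sigma_i}|_F)_{i=1}^k$, using the maximum norm on the range. Let $F_0=[f_n]$. By Lemma \ref{schur}, there are $g_{i,n}\in\Gamma_{\sigma_i}$ with
$$\sum_n\|f_n^*\|\,\|g_{i,n}-\Theta_{\sigma_i}f_n\|<c/2\qquad(1\le i\le k).$$
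For $f\in F_0$, put
$$L_if=\Theta_{\sigma_i}f+\sum_nf_n^*(f)\bigl(g_{i,n}-\Theta_{\sigma_i}f_n\bigr).$$
Then $L_if_n=g_{i,n}$, so $L_i$ maps $F_0$ into $\Gamma_{\sigma_i}$, and $\max_i\|\pi L_if\|\ge\frac c2\|f\|$. Thus the operator $(\pi L_i)_{i=1}^k:F_0\to G^k$ fixes $E$. On the other hand, it is a finite sum of operators each of which factors through some $\pi|_{\Gamma_{\sigma_i}}\in\mathfrak SE$. This contradicts Fact \ref{ideal}.
\end{proof}

\begin{remark}
In \cite{BC}, strong boundedness of the weakly compact and Asplund ideals is witnessed by identity operators. This is impossible for every ideal in Theorem \ref{bounded}. Each of them contains $A_{\cts}$. By Theorem \ref{main}$(i)$, if this one operator factors through a restriction of $I_Z$, then $Z$ contains $\cts$.
\end{remark}

\end{document}
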